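\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}\def\cN{\mathcal{N}}
\def\cm{\mathfrak{m}}\def\cn{\mathfrak{n}}\def\frD{\mathfrak{D}}
\def\Db{\Delta^\bot}\def\ep{\varepsilon}\def\al{\alpha}\def\di{\partial}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Disc}{Disc}

\title[Discriminant of the non-ordinary transversal type]{Discriminant of the non-ordinary transversal singularity type. Corank two and the obstructions beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a hypersurface $X$ be singular along a locally complete intersection $Z$. When the generic transversal type is ordinary, Kerner and N\'emethi record its degenerations by a Cartier divisor $\Db$ on $Z$. We construct such a divisor for every generic transversal type of corank at most two, in any codimension. This covers all plane curve singularities and all simple singularities. The divisor commutes with pullback. For normal $Z$ it is effective and deforms flatly, and on the smooth locus of $Z$ its support is exactly the set where the type degenerates.

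The bound on the corank is sharp: in every codimension $k\ge3$ there is a type of corank three that admits no functorial discriminant. Effectivity can fail when $Z$ is a node, already for the type $A_3$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{The setup}
We work over $\C$. Let $M$ be a smooth variety or a complex manifold, and let $X\subset M$ be a reduced hypersurface with local equation $f$. Let $Z$ be a union of components of $\Sing(X)$, of pure codimension $k\ge2$ in $M$. A \emph{slice} at a smooth point $o\in Z$ is a germ $\sigma:(\C^k,0)\to(M,o)$ transversal to $Z$. Its type is the singularity type of $f\circ\sigma$.

Suppose that the general slice is ordinary, i.e. its projectivized tangent cone is smooth, and that $Z$ is a locally complete intersection. The main result of Kerner and N\'emethi \cite{KN} is that the degenerations of the transversal type then form an effective Cartier divisor $\Db\subset Z$, compatible with pullbacks and deformations. They also allow $X$ to be a strictly complete intersection over $Z$. Their divisor is cut out by the classical discriminant of the tangent cone, and they leave the non-ordinary types open. Two examples show what has to change.

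\begin{Example}
Let $f=\lambda(z)y^2+\lambda'(z)x^3$ and $Z=\{x=y=0\}$. The general slice is a cusp, so the discriminant of the tangent cone vanishes identically. The right substitute is $\lambda^3\lambda'^2$. A rescaling of $x,y$ multiplies it by the sixth power of the determinant.
\end{Example}

\begin{Example}\label{Ex.pole}
Let $f=(zy+x^2)^2+y^n$, $n\ge3$. For $z\ne0$ the slice has type $A_{2n-1}$, with principal part $z^2\tilde y^2\pm z^{-n}x^{2n}$, where $\tilde y=y+x^2/z$. Thus the coefficients of the normal form can have poles. The combination with the correct weight, $(z^2)^n\cdot z^{-n}$, is nevertheless regular, and it vanishes at $z=0$. Our main task is to prove that this compensation always takes place.
\end{Example}

\subsection{Assumptions}\label{Sec.Assumptions}
Fix an equisingularity class $\tau$ of reduced singular plane curve germs. A germ in $k$ variables has \emph{type $\tau$} if it is right equivalent to $g(x,y)+u_1^2+\dots+u_{k-2}^2$ with $g$ in the class $\tau$. Every isolated hypersurface singularity of corank at most two has such a type. We assume:
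\begin{itemize}
\item $Z$ is a reduced locally complete intersection;
\item $X$ has \emph{generic type $\tau$} along $Z$, i.e. all slices at all points of a dense open subset of $Z$ have type $\tau$.
\end{itemize}
For irreducible $Z$ the second condition holds, for some $\tau$, as soon as the general slice has corank at most two (Lemma \ref{Lem.generic}). For $k=2$ and irreducible $Z$ it is therefore no restriction.

\subsection{The discriminant and its properties}

\begin{Theorem}\label{Thm.main}
For every $\tau$ and $k\ge2$ there are positive integers $a,b,N$ and a rule that assigns a Cartier divisor $\Db=\Db_{X/Z}$ on $Z$ to each triple $Z\subset X\subset M$ as in \S\ref{Sec.Assumptions}, with the following properties.
\begin{enumerate}
\item \emph{(Support)} $\Db$ is effective on the normal locus of $Z$. A smooth point of $Z$ lies outside $\Db$ iff some slice at this point has type $\tau$, iff all slices at this point have type $\tau$.
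\item \emph{(Pullback)} Let $\phi:M_1\to M$ be a morphism such that the schemes $Z_1=\phi^{-1}(Z)$, $X_1=\phi^{-1}(X)$ satisfy the assumptions with the same $k,\tau$. Then $\Db_{X_1/Z_1}=\phi^*\Db_{X/Z}$.
\item \emph{(Families)} Let $M\to T$ be a submersion. Suppose $Z$ is flat over $T$ and all the fibres $Z_t\subset X_t\subset M_t$ satisfy the assumptions. Then $\Db|_{Z_t}=\Db_{X_t/Z_t}$. Locally $\Db$ is a difference of two effective divisors flat over $T$, and $\Db$ is flat over $T$ wherever it is effective.
\item \emph{(The class)} $\cO_Z(\Db)\cong\cO_M(aX)|_Z\otimes(\det\cN_{Z/M})^{-b}$.
\item \emph{(Determinacy)} $\Db$ depends only on $f$ modulo $I_Z^{N+1}$.
\item \emph{(Normalization)} For ordinary transversal types $\Db$ is the divisor of \cite{KN}.
\end{enumerate}
\end{Theorem}

The divisor is pulled back from a single polynomial $\frD$ on the space of jets, see Theorem \ref{Thm.universal}. For a simple singularity $\Db$ is determined by this construction up to a positive multiple. In general the construction involves a choice of exponents, made once for each pair $(\tau,k)$.

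\subsection{The limits of the construction}
One would like a discriminant for every transversal type, effective on every locally complete intersection. This is impossible. Consider triples with $Z=\Sing(X)$ smooth and with a fixed generic transversal type. A \emph{discriminant rule} assigns to each of them an effective divisor on $Z$. It must be supported exactly at the points having a slice of a different type, and it must commute with pullbacks.

\begin{Theorem}\label{Thm.sharp}
\begin{enumerate}
\item For each $k\ge3$ there is no discriminant rule for the topological type of the corank three germ $y^2x_1+x_1^5+x_2^5+u_1^2+\dots+u_{k-3}^2$.
\item The surface $\{vy^2+u^4v^2=0\}\subset\C^3$ has generic type $A_3$ along its singular locus, the node $\{y=uv=0\}$. Its divisor $\Db$ is not effective, whichever polynomial $\frD$ satisfying Theorem \ref{Thm.universal} is used.
\item Let $k\ge4$. The divisor of \cite{KN} for the multiplicity sequence $(1,2)$ does not extend to a discriminant rule on all complete intersections $X$ of this generic transversal type.
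\end{enumerate}
\end{Theorem}

Thus all hypersurface types of corank at most $c$ have a discriminant precisely when $c\le2$. We do not determine which individual types of higher corank have one. The ordinary types do, by \cite{KN}.

\subsection{History and motivation}
\begin{itemize}
\item For ordinary types the class of $\Db$ is computed in \cite{KKN}. Svoray \cite{Sv} relates its degree to morsifications and Yomdin series, again for ordinary types.
\item When $Z$ is a line, de Jong \cite{dJ1} treats several simple transversal types by deforming $f$ into elementary singularities. His virtual number of $D_\infty$ points \cite{dJ2} concerns the type $A_1$, and it can be negative when $Z$ is not a complete intersection. By Theorem \ref{Thm.sharp}, for $A_3$ effectivity is lost already on a plane curve.
\item The compensation of Example \ref{Ex.pole} is akin to the effectivity of the boundary in Kawamata's subadjunction \cite{Ka}. We prove it by reduction modulo $p$, following the idea of computing thresholds from powers of $f$ modulo Frobenius powers, see \cite{MTW}. The coefficients we extract resemble the Hasse invariants of exponential sums in \cite{AS}. The choice of weights in \S\ref{Sec.dominant} follows Varchenko's adapted coordinates \cite{Va}, and \S\ref{Sec.mild} rests on Zariski's discriminant criterion \cite{Za}.
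\end{itemize}

\section{Preliminaries}
For the splitting lemma, finite determinacy and Puiseux series see \cite{GLS}.

\subsection{The equisingular stratum}
Let $\mu$ and $m$ be the Milnor number and the multiplicity of the plane curves of class $\tau$. Fix $N>\mu$. Let $J$ be the space of $N$-jets of order at least two in $w_1,\dots,w_k$, viewed as polynomials. Let $S\subset J$ be the set of jets of type $\tau$, and let $\bar S$ be its closure.

The set $S$ is open and closed in the locus of jets with Milnor number $\mu$ and corank at most two. It is a smooth, locally closed subvariety of $J$. For $k=2$ these are the known facts that $\mu$-constant families of plane curves are equisingular \cite{LR} and that the equisingular stratum is smooth \cite{Wa}, \cite[Chapter II.2]{GLS}. For $k>2$ work on an open set where the Hessian in some $k-2$ linear coordinates is invertible. Splitting off these coordinates gives a map $f\mapsto g(x,y)$. It is a submersion, since adding $h(x,y)$ to $f$ adds $h$ to $g$, and $S$ is the preimage of the plane stratum.

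\begin{Lemma}\label{Lem.generic}
If $Z$ is irreducible and the general slice has corank at most two, then $X$ has a generic type along $Z$.
\end{Lemma}
\begin{proof}
Remove a proper closed subset of $Z$, so that $Z$ is smooth and equals $\Sing(X)$ nearby, the corank is constant, and $(X\setminus Z,Z)$ is Whitney regular. In a small chart the polynomial slices of a given large degree form a connected manifold $Y$. The evaluation $Y\times(\C^k,0)\to M$ is a submersion. Whitney's conditions pull back, hence $\mu$ is constant on $Y$ by \cite{BS}. Therefore the type is constant as well.
\end{proof}

\subsection{The residual curve and its monomials}\label{Sec.monomials}
Suppose $m\ge3$, i.e. the corank is two. Let $f$ have type $\tau$ over an algebraically closed field of characteristic zero. Take linear coordinates $(x,y,u)$, $u=(u_1,\dots,u_{k-2})$, in which the quadratic part of $f$ is a form $q(u)$. Put $Q=\det q$, with $Q=1$ for $k=2$. The \emph{residual series} $g(x,y)$ is the restriction of $f$ to the surface $\{\di_uf=0\}$. The splitting lemma gives
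\begin{equation}\label{Eq.split}
f=q(\tilde u)+g(x,y),\qquad \tilde u\equiv u \bmod \cm^2 .
\end{equation}
We call the coordinates \emph{adapted} if the coefficient $\ep$ of $y^m$ in $g$ is non-zero. Then $g$ has Puiseux roots $y_i(x)=s_ix+\cdots$, $i=1,\dots,m$. Write
\[
y_i-y_j=d_{ij}x^{r_{ij}}+\cdots,\qquad d_{ij}\ne0,\qquad r_{ii}=\infty .
\]
The matrix $(r_{ij})$, up to renumbering, is equivalent to $\tau$ \cite{Za}. We fix it once and for all. Every exponent greater than $1$ in a root is at least $1+1/m$. The classes of the equivalence relation $r_{ij}>1$ are the \emph{tangents}. A tangent $\ell$ consists of $m_\ell$ roots.

A \emph{monomial} is an expression $\Pi=Q^\kappa\ep^e\prod_{i<j}d_{ij}^{e_{ij}}$ with rational exponents. Its value is defined up to a root of unity. With $e_{ji}=e_{ij}$, put
\[
\omega_\ell(\Pi)=\sum_{i\in\ell}\sum_{j\ne i}e_{ij}\frac{1+r_{ij}}2-e\,m_\ell,\qquad
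\eta(\Pi)=2\Big(2\kappa-em+\sum_{i<j}e_{ij}\Big)-\sum_\ell\omega_\ell(\Pi).
\]
We call $\Pi$ \emph{balanced} if $\eta$ and the vector $\omega=(\omega_\ell)$ vanish. We call it \emph{symmetric} if its exponents are invariant under all permutations preserving $(r_{ij})$.

\begin{Lemma}\label{Lem.invariance}
Let $\Pi$ be balanced and symmetric, with sufficiently divisible integer exponents. Then $\Pi(f):=\Pi\cdot\det\big(\di(x,y,u)/\di w\big)^{2\kappa}$ is independent of the adapted coordinates and of the numbering of the roots. Hence it defines a rational function on $S$.
\end{Lemma}
\begin{proof}
{\bf Step 1.} Make a formal change $(x,y)\mapsto(x',y')$, with Jacobian $\delta$ at the origin and with $\lambda_i:=dx'(1,s_i)\ne0$. On the linear level $y'-s_i'x'=\delta\lambda_i^{-1}(y-s_ix)$. Therefore, up to roots of unity,
\[
\ep'=\ep\,\delta^{-m}\prod_i\lambda_i,\qquad d'_{ij}=\delta\,(\lambda_i\lambda_j)^{-(1+r_{ij})/2}\,d_{ij}.
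\]
For $r_{ij}=1$ this is the transformation law of $s_i-s_j$. For $r_{ij}>1$ we have $\lambda_i=\lambda_j$, and $d'_{ij}(\lambda_ix)^{r_{ij}}$ is the value of the linear form $y'-s_i'x'$ on the difference vector $(0,d_{ij}x^{r_{ij}})$. So $\Pi$ is multiplied by $\delta^{-em+\sum e_{ij}}\prod_\ell\lambda_\ell^{-\omega_\ell}=\delta^{-2\kappa}$. A linear change of $u$ with determinant $\delta$ also multiplies $\Pi$ by $\delta^{-2\kappa}$, through $Q$.

{\bf Step 2.} It remains to add linear forms in $u$ to $x$ and $y$. This moves the surface $\{\di_uf=0\}$. By \eqref{Eq.split}, on the new surface $\tilde u_i\in(g_x,g_y)$. Thus, up to a change of coordinates tangent to the identity, the new residual series is $g+(\nabla g)^T\Theta_0\nabla g$ for a matrix of power series $\Theta_0$. By Taylor's formula,
\[
g\big((x,y)+\Theta\nabla g\big)=g+(\nabla g)^T(\Theta+\Theta^TH\Theta)\nabla g,
\]
where the entries of $H=H(x,y,\Theta\nabla g)$ lie in $\cm$, because $m\ge3$. The equation $\Theta+\Theta^TH\Theta=\Theta_0$ is solved by iteration (Tougeron's argument). Hence the two residual series differ by a change tangent to the identity, and Step 1 applies.

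Finally, at a generic point of $S$ the value $\Pi(f)$ is Galois invariant, so it is a rational function.
\end{proof}

\subsection{A matching lemma}
\begin{Lemma}\label{Lem.match}
Let $v_1,\dots,v_n\ge0$, each at most half of their sum. Then there are $t_{ij}=t_{ji}\ge0$ with $\sum_{j\ne i}t_{ij}=v_i$. If each $v_i$ is positive and less than half of the sum, then all $t_{ij}$ can be taken positive. Rational $v_i$ give rational $t_{ij}$.
\end{Lemma}
\begin{proof}
Divide a circle into arcs of lengths $v_i$. Let $t_{ij}$ be the length of the part of the $i$-th arc that is antipodal to the $j$-th arc. For the second claim apply this to the numbers $v_i-(n-1)t$, with $t>0$ small, and add $t$ to each $t_{ij}$.
\end{proof}

\section{An estimate for the residual curve}
In this section $O$ is a domain with fraction field $K$, and $f\in O[x,y,u]$ equals $\sum q_iu_i^2$ plus terms of order at least three, with $Q=\prod q_i\ne0$. The residual series $g$ has coefficients in $K$. We bound their poles. Given $\varphi\in xK[x]$ and a rational $r\ge1$, write
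\begin{equation}\label{Eq.P}
g\big(x,\varphi(x)+x^rY\big)=x^nP(Y)+(\text{higher powers of }x).
\end{equation}
We denote by $[Y^i]H$ the coefficient of $Y^i$ in $H$.

\subsection{Positive characteristic}
\begin{Lemma}\label{Lem.Hasse}
Let $O$ have characteristic $p>2$. Let $\varphi\in x^2K[x]$, and let $\theta\in O$ satisfy $\theta\varphi\in O[x]$. If $0\le s,i<p$ and $sn-ri\le2p-1$, then
\[
\theta^{\,p-1-i}\,Q^{(p-1)/2}\,[Y^i]P^s\in O .
\]
\end{Lemma}
\begin{proof}
Put $\cn=(x^2,y,u)$ and $A=K[[x,y,u]]/(x^{2p},y^p,u_1^p,\dots,u_{k-2}^p)$. The ideal here is the Frobenius power of $\cn$, so it is stable under derivations and does not depend on the generators of $\cn$.

{\bf Step 1.} We define divided powers of $f$ in $A$. Write $f$ as the sum of its monomial terms $f_\nu$, and set
\begin{equation}\label{Eq.exp}
\prod_\nu\sum_{j<p}\frac{(tf_\nu)^j}{j!}=\sum_{j\ge0}f^{[j]}t^j\in A[t].
\end{equation}
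If a variable $\xi$ divides $f_\nu$, then $f_\nu/\xi\in\cn$. Hence $f_\nu^{p-1}\di_\xi f_\nu=0$ in $A$, and each factor in \eqref{Eq.exp} is differentiated like an exponential. So for every $K$-derivation $\di$ of the power series ring,
\[
\di f^{[j]}=f^{[j-1]}\di f,\qquad f^{[j]}\in\cm^{2j}A,\qquad f^{[j]}=f^j/j!\ \text{ for }j<p.
\]
The elements of $A$ killed by all these derivations form $K+Kx^p$, which meets $\cm^{2p}A$ in zero. Therefore the three properties determine the $f^{[j]}$ inductively.

{\bf Step 2.} Pass to the coordinates $(x,\tilde y,\tilde u)$, with $\tilde y=y-\varphi(x)$ and $\tilde u$ from \eqref{Eq.split}. Then $\cn=(x^2,\tilde y,\tilde u)$ and $f=\sum q_l\tilde u_l^2+g(x,\varphi+\tilde y)$. By the uniqueness in Step 1, formula \eqref{Eq.exp} gives the same $f^{[j]}$ in the new coordinates.

Let $\Lambda:A\to K$ extract the coefficient of the top monomial $x^{2p-1}y^{p-1}\prod u_l^{p-1}$. Let $\tilde\Lambda$ be the same functional for the new coordinates. The pairing $\tilde\Lambda(hh')$ is perfect, so $\Lambda(h)=\tilde\Lambda(\chi h)$ for some $\chi\in A$. The change of coordinates is tangent to the identity, so the two top monomials coincide in $A$. Thus $\chi(0)=1$.

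{\bf Step 3.} We may assume $[Y^i]P^s\neq0$. Then $sn-ri$ is a non-negative integer. Put
\[
h=x^{2p-1-(sn-ri)}\,\tilde y^{\,p-1-i}\,f^{[s+(k-2)(p-1)/2]}.
\]
Give $x,\tilde y,\tilde u_l$ the weights $1,r,n/2$. All terms of $f$ have weight at least $n$. So all terms of $h$ have weight at least that of the top monomial, and $\Lambda(h)=\tilde\Lambda(\chi h)=\tilde\Lambda(h)$. A contribution to $\tilde\Lambda(h)$ uses each $q_l\tilde u_l^2$ exactly $(p-1)/2$ times, together with $s$ terms of $g$. Hence
\[
\Lambda(h)=\frac{Q^{(p-1)/2}}{\big(\frac{p-1}2\big)!^{\,k-2}}\cdot\frac{[Y^i]P^s}{s!}.
\]
On the other hand, $\theta^{p-1-i}h$ has coefficients in $O$ in the original coordinates.
\end{proof}

\begin{Lemma}\label{Lem.gap}
Let $\bar P$ be a polynomial of degree at most $d$ over a field of characteristic $p>d$. Suppose $H=\bar P^s$ has degree at least $p$, and all its roots have multiplicity less than $p$. Then $[Y^i]H\ne0$ for some $p-d\le i<p$.
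\end{Lemma}
\begin{proof}
Otherwise $H=H_0+Y^pH_1$ with $\deg H_0<p-d$. Here $H_0\ne0$, since $Y^p\nmid H$. From $\bar PH'=s\bar P'H$ we see that $\bar PH_0'-s\bar P'H_0$ is divisible by $Y^p$. Its degree is less than $p$, so it vanishes, and $H_0'/H_0=H'/H$. Comparing residues, the multiplicities of $H_0$ and $H$ at each point agree modulo $p$. Hence $H$ divides $H_0$, which contradicts the degrees.
\end{proof}

\subsection{Characteristic zero}
\begin{Proposition}\label{Prop.estimate}
Let $O\supset\Q$ be a discrete valuation ring, with absolute value $|\cdot|$ on $K$.
\begin{enumerate}
\item If $g$ has order $m$ and $\ep$ is its coefficient of $y^m$, then $|Q|^{m/4}|\ep|\le1$.
\item In \eqref{Eq.P} suppose $\varphi'(0)\in O$ and $P=c\prod(Y-c_j)$, with $c_j\in K$. Let $0<\al<1$ satisfy $\al n<2+r$, and let $\rho\in|K^*|$. Suppose the disc $|Y|\le\rho$ contains more than $1/\al$ of the $c_j$, while each of its open subdiscs of radius $\rho$ contains fewer than $1/\al$. Then
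\[
|Q|^{1/2}\,\|P\|^\al\le\rho,\qquad\text{where }\ \|P\|=|c|\prod_j\max(\rho,|c_j|).
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
Replacing $y$ by $y-\varphi'(0)x$, we may assume in part 2 that $\varphi\in x^2K[x]$. Let $z$ be a uniformizer. Consider the coefficients of $f$ and $\varphi$, and the elements $\ep$, $c$, $c_j$, $c_j-c_{j'}$. Write each non-zero one as a unit times a power of $z$. Let $R\subset O$ be the ring generated by $1/2$, $z$, these units and their inverses. Then $g$ has coefficients in $R[1/z]$, and its formation commutes with homomorphisms of this ring.

By generic freeness, applied to $R/zR$ over $\Z$, the elements $z,p$ form a regular sequence in $R$ for all large primes $p$. Localize at a prime ideal containing both, and divide by a minimal prime over $p$. We get a homomorphism from $R$ to a local domain $O_p$ of characteristic $p$, in which $z$ is a non-zero non-unit. Note that $z^e\cdot(\text{unit})$ lies in $O_p$ only for $e\ge0$. We apply Lemma \ref{Lem.Hasse} over $O_p$.

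{\bf 1.} Interchange $x$ and $y$. Take $\varphi=0$, $\theta=1$, $r=1$, $i=0$ and $s=\lfloor(2p-1)/m\rfloor<p$. We get $\frac{p-1}2\ord_zQ+s\ord_z\ep\ge0$. Divide by $p$ and let $p\to\infty$.

{\bf 2.} Write $\rho=|z|^e$ and $\|P\|=|z|^{e'}$. Then $z^{-e'}P(z^eY)\in R[Y]$. Its image $\bar P$ over the residue field of $O_p$ has degree greater than $1/\al$, and its roots have multiplicities less than $1/\al$. Put $s=\lfloor\al p\rfloor$. For large $p$, Lemma \ref{Lem.gap} gives an index $p-\deg P\le i<p$ such that $[Y^i]P^s$ is $z^{se'-ie}$ times a unit of $O_p$. Since $\al n-r<2$, we have $sn-ri\le2p-1$ for large $p$. Take for $\theta$ a fixed power of $z$. Lemma \ref{Lem.Hasse} gives
\[
\deg P\cdot\ord_z\theta+\tfrac{p-1}2\ord_zQ+se'-ie\ge0 .
\]
Dividing by $p$ and passing to the limit, we get $\frac12\ord_zQ+\al e'-e\ge0$.
\end{proof}

\section{The discriminant of an equisingular stratum}
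The following polynomial takes the place of the classical discriminant.

\begin{Theorem}\label{Thm.universal}
For $N$ large enough there are a polynomial $\frD$ on $J$ and integers $a,b>0$ such that $S=\bar S\cap\{\frD\ne0\}$ and
\begin{equation}\label{Eq.weight}
\frD\big(v\cdot(f\circ\phi)\big)=v(0)^a\,\det\big(d\phi(0)\big)^b\,\frD(f)
\end{equation}
for all $f\in\bar S$, all units $v$ and all automorphisms $\phi$ of $(\C^k,0)$. In particular, the variety $S$ is affine.
\end{Theorem}

Until \S\ref{Sec.proof} we assume $m\ge3$. A \emph{degeneration} is a jet $f$ with coefficients in $O=\Bbbk[[z]]$, where $\Bbbk\supset\C$ is algebraically closed, whose generic fibre has type $\tau$. We write $\bar f=f|_{z=0}$, and we allow finite extensions of $O$.

After a change in $GL_k(O)$ the coordinates are adapted, $q$ is diagonal, and all the slopes $s_i$ lie in $O$. Indeed, the kernel of the Hessian is a direct summand of $O^k$, and a general linear form $x$ takes unit values on primitive vectors spanning the tangents. We always use such coordinates. By Lemma \ref{Lem.invariance} they compute $|\Pi(f)|$ for symmetric balanced $\Pi$.

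Let $\mathbf 1_\ell$ denote the basis vectors, and put $\mathbf m=(m_\ell)$. Put $E=\ep Q^{m/4}$. For distinct tangents put $C_{\ell\ell'}=d_{ij}$, with some $i\in\ell$, $j\in\ell'$. Then
\[
\omega(E)=-\mathbf m,\quad \omega(C_{\ell\ell'})=\mathbf 1_\ell+\mathbf 1_{\ell'},\quad\omega(Q)=0,\qquad \eta(E)=\eta(C_{\ell\ell'})=0,\quad\eta(Q)=4.
\]
Every degeneration has $|Q|\le1$ and $|C_{\ell\ell'}|\le1$. It also has $|E|\le1$, by Proposition \ref{Prop.estimate}. We call a degeneration \emph{mild} if all these are equalities.

\subsection{Dominant tangents}\label{Sec.dominant}
A tangent is \emph{dominant} if $m_\ell\ge m/2$.

\begin{Lemma}\label{Lem.dominant}
For a dominant tangent $\ell$ there is a monomial $H_\ell$, with $\omega(H_\ell)=\mathbf 1_\ell$ and $\eta(H_\ell)=0$, such that $|H_\ell|\le|Q|^{1/4}$ for every degeneration.
\end{Lemma}
\begin{proof}
{\bf Step 1.} We choose the weights. For $0<\gamma<1/m$ put
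\[
n_i(t)=\sum_{j=1}^m\min(r_{ij},t),\qquad \al=\min_{i\in\ell,\ t\ge1}\frac{1+\gamma+t}{n_i(t)}.
\]
At $t=1$ the ratio equals $(2+\gamma)/m<1$, and it decreases there because $m_\ell\ge m/2$. It tends to $1$ as $t\to\infty$. So the minimum is attained at some $i$ and some $t=r>1$, and $1/m\le\al<1$. As $\al$ increases strictly with $\gamma$, we can fix a rational $\gamma$ with $1/\al\notin\Z$.

Let $I=\{j:\ r_{ij}\ge r\}$, and let $I_1,\dots,I_l$ be its classes under the relation $r_{jj'}>r$. For $j\in I$ the function $1+\gamma+t-\al n_j(t)$ is non-negative and vanishes at $r$. Its one-sided derivatives give
\[
\al|I_\nu|<1<\al|I|\qquad(\nu=1,\dots,l).
\]
Hence $l\ge2$. So $r$ is one of the $r_{jj'}$, and $r\ge1+1/m>1+\gamma$. Put $n=n_i(r)$. From $\al n=1+\gamma+r$ and $n\ge r|I|$ we get $\al|I|<2$.

Apply Lemma \ref{Lem.match} to the numbers $\al|I_1|,\dots,\al|I_l|$ and $2-\al|I|$, and discard the last index. We obtain $t_{\nu\nu'}\ge0$ with
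\begin{equation}\label{Eq.t}
\sum_{\nu'\ne\nu}t_{\nu\nu'}\le\al|I_\nu|,\qquad\sum_{\nu<\nu'}t_{\nu\nu'}=\al|I|-1 .
\end{equation}
Choose $j_\nu\in I_\nu$ and define
\[
B=Q^{1/2}\ep^\al\prod_{j\notin I}d_{ij}^{\,\al}\prod_{\nu<\nu'}d_{j_\nu j_{\nu'}}^{\,t_{\nu\nu'}} .
\]
All these choices use only the matrix $(r_{ij})$. We have $\omega_{\ell'}(B)=0$ for $\ell'\ne\ell$, and therefore
\[
\omega_\ell(B)=\al(m-|I|)+\al(n-r|I|)+(\al|I|-1)(1+r)-\al m=\gamma .
\]
The exponents of the $d$'s add up to $\al m-1$, so $\eta(B)=-\gamma$. Thus $H_\ell=B^{1/\gamma}Q^{1/4}$ has the required weights. It remains to show that $|B|\le1$.

{\bf Step 2.} Let $\varphi$ be the sum of the terms of $y_i$ with exponent less than $r$. We claim that $\varphi$ is a polynomial. Otherwise let $r'$ be its first non-integer exponent. A conjugation of Puiseux series maps $I$ to $|I|$ other roots, whose contact with $y_i$ is $r'$. Then $n_i(r')\ge2|I|r'$, and
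\[
0\le1+\gamma+r'-\al n_i(r')<1+\gamma-r'<0,
\]
which is absurd. Now \eqref{Eq.P} holds with
\[
P(Y)=\ep\prod_{j\notin I}d_{ij}\prod_{j\in I}(Y-c_j),
\]
where $c_j$ is the coefficient of $x^r$ in $y_j$. The $I_\nu$ are the sets of indices with equal $c_j$.

Take a closed disc of the smallest radius $\rho$ that contains more than $1/\al$ of the $c_j$. Then $\rho>0$, and every open disc of radius $\rho$ contains fewer than $1/\al$ of them. If $r\in\Z$, we move the centre to $0$ by adding a multiple of $x^r$ to $\varphi$. If $r\notin\Z$, the collection $\{c_j\}$ is stable under multiplication by a root of unity different from $1$. A disc that misses $0$ is disjoint from its rotation, which would give $|I|>2/\al$. So in both cases the disc is $|Y|\le\rho$. Proposition \ref{Prop.estimate} gives $|Q|^{1/2}\|P\|^\al\le\rho$.

{\bf Step 3.} Put $\rho_\nu=\max(\rho,|c_{j_\nu}|)$. Then $|d_{j_\nu j_{\nu'}}|=|c_{j_\nu}-c_{j_{\nu'}}|\le\rho\cdot\frac{\rho_\nu}\rho\cdot\frac{\rho_{\nu'}}\rho$. By \eqref{Eq.t},
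\[
\prod_{\nu<\nu'}|d_{j_\nu j_{\nu'}}|^{t_{\nu\nu'}}\le\rho^{\al|I|-1}\prod_\nu\Big(\frac{\rho_\nu}\rho\Big)^{\al|I_\nu|}=\frac1\rho\prod_\nu\rho_\nu^{\al|I_\nu|}.
\]
Hence $|B|\le|Q|^{1/2}\|P\|^\al/\rho\le1$.
\end{proof}

\subsection{Degenerations of the Hessian and of the tangent cone}
\begin{Proposition}\label{Prop.Pi0}
There is a symmetric balanced monomial $\Pi_0$ such that $|\Pi_0|\le1$ for every degeneration, with equality only for mild ones.
\end{Proposition}
\begin{proof}
We first find positive rational numbers such that
\[
\sum_{\{\ell,\ell'\}}t_{\ell\ell'}(\mathbf 1_\ell+\mathbf 1_{\ell'})+\sum_{\ell\text{ dominant}}t_\ell\mathbf 1_\ell=\mathbf m .
\]
For one tangent take $t_1=m$. For two tangents with $m_1>m_2$ take $t_{12}=m_2$, $t_1=m_1-m_2$. For two tangents with $m_1=m_2$ take $t_{12}=t_1=t_2=m/4$. With three or more tangents at most one is dominant. If there is one, say the first, take $t_1$ slightly larger than $2m_1-m$ and subtract $t_1\mathbf 1_1$ from $\mathbf m$. In either case each entry of the remaining vector is positive and less than half of the sum, so Lemma \ref{Lem.match} applies.

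The monomial $E\prod C_{\ell\ell'}^{t_{\ell\ell'}}\prod H_\ell^{t_\ell}$ is balanced, and each factor has absolute value at most $1$. Suppose the product has absolute value $1$. Then $|E|=|C_{\ell\ell'}|=1$. If there is a dominant tangent, Lemma \ref{Lem.dominant} gives $|Q|=1$. If there is none, choose $2/m<\al<3/m$ with $\al m_\ell<1$ for all $\ell$. Part 2 of Proposition \ref{Prop.estimate} applies with $\varphi=0$, $r=1$, $\rho=1$. It gives
\[
1\ge|Q|^{1/2}|\ep|^\al=|Q|^{(2-\al m)/4},
\]
so again $|Q|=1$. Thus the degeneration is mild.

This argument is valid for every numbering of the roots with the given matrix $(r_{ij})$. Let $\Pi_0$ be the product over all these numberings.
\end{proof}

\subsection{Mild degenerations}\label{Sec.mild}
\begin{Proposition}\label{Prop.Pi1}
\begin{enumerate}
\item There is a symmetric balanced monomial $\Pi_1$ such that $|\Pi_1|\le1$ for every mild degeneration, with equality only if $\bar f$ has type $\tau$.
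\item If $\bar f$ has type $\tau$, then every monomial has absolute value $1$.
\end{enumerate}
\end{Proposition}
\begin{proof}
{\bf 1.} For $m_\ell\ge2$ put $D_\ell=\prod d_{ij}$, the product over $i<j$ in $\ell$. Then $\omega(D_\ell)=\vartheta_\ell\mathbf 1_\ell$ with $\vartheta_\ell>0$. The vectors $\omega(E)$, $\omega(C_{\ell\ell'})$ span the whole space, unless there are exactly two tangents and $m_1=m_2$. In that case $m_1\ge2$, and they span the line through $(1,1)$. So $\prod D_\ell^{1/\vartheta_\ell}$ always becomes balanced after multiplication by rational powers of $E$, $C_{\ell\ell'}$ and $Q$. Let $\Pi_1$ be the product of the resulting monomials over all numberings.

Take a mild degeneration. Then $g\in O[[x,y]]$ and $\ep$ is a unit, so $W=\prod(y-y_i)$ lies in $O[[x]][y]$. Modulo $x$, the polynomial $x^{-m}W(x,xY)$ equals $\prod_\ell(Y-s_\ell)^{m_\ell}$, and these factors are pairwise comaximal in $O[Y]$. By Hensel's lemma $W_\ell=\prod_{i\in\ell}(y-y_i)$ lies in $O[[x]][y]$. The lowest coefficient of its discriminant is $\pm D_\ell^2$. Hence $|D_\ell|\le1$ and $|\Pi_1|\le1$.

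Equality means that the discriminant of $W$ is a power of $x$ times a unit of $\Bbbk[[z,x]]$. By the Abhyankar--Jung theorem \cite{PR}, the roots $y_i$ are then power series in fractional powers of $z$ and $x$. Each $y_i-y_j$ divides the discriminant, so it is $x^{r_{ij}}$ times a unit. Thus all $|d_{ij}|=1$, and $\bar f$ has type $\tau$.

{\bf 2.} The corank, the multiplicity of the residual curve and the number of its tangents are the same for $f$ and $\bar f$. This gives in turn $|Q|=1$, $|\ep|=1$ and $|C_{\ell\ell'}|=1$. The discriminants of $W$ and of $W|_{z=0}$ have the same order $\sum_{i\ne j}r_{ij}$ in $x$. By the previous paragraph, all $|d_{ij}|=1$.
\end{proof}

\subsection{The proof of Theorem \ref{Thm.universal}}\label{Sec.proof}
{\bf Step 1.} Let $m\ge3$. After raising them to a power, $\Pi_0$ and $\Pi_1$ are rational functions on the normalization $\tilde S$ of $\bar S$. Each divisorial valuation centred on $\tilde S$ gives a degeneration. By Proposition \ref{Prop.Pi0}, $\Pi_0$ is regular on $\tilde S$. By Proposition \ref{Prop.Pi1}, $\Pi_1$ has poles only along divisors on which $\Pi_0$ vanishes. So $\Pi_0^e\Pi_1$ is regular for some $e>0$. Put $\Pi=\Pi_0^{e+1}\Pi_1$.

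Given a closed point of $\tilde S$, take a divisorial valuation centred at it. Then $\bar f$ is the image of this point in $\bar S$. We have $|\Pi|=1$ iff $|\Pi_0|=|\Pi_1|=1$, and by the two propositions this holds iff $\bar f\in S$. So $\Pi$ vanishes exactly over $\bar S\setminus S$. As $S$ is smooth, a power of $\Pi$ lies in the conductor of $\tilde S\to\bar S$. This power is regular on $\bar S$, so it is the restriction of a polynomial $\frD$.

{\bf Step 2.} Let $m=2$, so that $\tau=A_n$. For $n=1$ take the Hessian determinant. For $n\ge2$ let $\frD'$ be the polynomial of Step 1 for the class $\tau'$ of $x^{n+1}+y^3$, in $k+1$ variables. Put $\frD(f)=\frD'(f+w_{k+1}^3)$. The germ $f+w_{k+1}^3$ has type $\tau'$ iff $f$ has corank one and Milnor number $n$, i.e. iff $f\in S$. Thus again $S=\bar S\cap\{\frD\neq0\}$.

{\bf Step 3.} The jets of pairs $(v,\phi)$ form a connected algebraic group preserving $S$. For $f\in S$, the function $\frD(v\cdot f\circ\phi)/\frD(f)$ has no zeros on this group and equals $1$ at the identity. Such a function is a character \cite{Ro}, so it equals $v(0)^a\det(d\phi(0))^b$. The exponents do not depend on $f$. For $m=2$ this holds because $S$ is one orbit. For $m\ge3$, scaling $f$ and $w$ in the monomial $\frD=Q^\kappa\ep^e\prod d_{ij}^{e_{ij}}$ gives $a=(k-2)\kappa+e$ and $b=2\kappa$. Both exponents are positive, because $tf$ and $f(tw)$ tend to $0\in\bar S\setminus S$ as $t\to0$. By continuity \eqref{Eq.weight} holds on $\bar S$. \qed

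\begin{Example}\label{Ex.weights}
\begin{enumerate}
\item For an ordinary type of multiplicity $p$, the closure $\bar S$ consists of all jets of order at least $p$. The classical discriminant of the form of degree $p$ satisfies the theorem, and we make this choice of $\frD$.
\item Suppose $S$ contains a weighted homogeneous polynomial of degree $1$, with weights $\mathrm{wt}(w_i)$. Then \eqref{Eq.weight} gives $a/b=\sum\mathrm{wt}(w_i)$. For a simple singularity with Coxeter number $h$ this equals $\frac{k-1}2+\frac1h$. In that case $S$ is one orbit, so $b$ determines $\frD|_{\bar S}$ up to a constant. For $A_n$ we get
\[
\frD\big(q(u_1,\dots,u_{k-1})+\lambda x^{n+1}\big)=\mathrm{const}\cdot(\det q)^{b/2}\,\lambda^{b/(n+1)}.
\]
\end{enumerate}
\end{Example}

\section{The discriminant of transversal singularity type, $\Db$}

\subsection{The definition}
Work near a point of $Z$, in local coordinates on $M$ (\'etale coordinates in the algebraic case). Let $\psi=(\psi_1,\dots,\psi_k)$ generate $I_Z$. Choose a general linear map $\iota:\C^k\to\C^{\dim M}$. For $o\in Z$ let $f_o\in J$ be the jet of $w\mapsto f(o+\iota w)$. It lies in $S$ for general $o$, hence in $\bar S$ for all $o$. Define
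\begin{equation}\label{Eq.def}
\mathfrak d(o)=\frac{\frD(f_o)}{\det(d\psi_o\circ\iota)^b}.
\end{equation}
The numerator and the denominator are regular functions on $Z$, and neither vanishes on a component. We let $\Db$ be the Cartier divisor with local equation $\mathfrak d$.

\begin{Proposition}
For every smooth point $o\in Z$ and every slice $\sigma$ at $o$,
\begin{equation}\label{Eq.slice}
\mathfrak d(o)=\frD(f\circ\sigma)\big/\det\big(d(\psi\circ\sigma)(0)\big)^b.
\end{equation}
The functions $\mathfrak d$ glue to a meromorphic section of $\cO_M(aX)|_Z\otimes(\det\cN_{Z/M})^{-b}$.
\end{Proposition}
\begin{proof}
By \eqref{Eq.weight}, the right hand side does not change when $\sigma$ is reparametrized. So we may assume $\psi\circ\sigma=\mathrm{id}$. The $N$-jets of such slices at $o$ form an affine space. For general $o$ all of them have type $\tau$. Then $\frD(f\circ\sigma)$ is a polynomial without zeros on this affine space, hence a constant. This proves \eqref{Eq.slice} for general $o$. A slice at an arbitrary smooth point extends to a family of slices at the nearby points. Hence $\mathfrak d$ is regular there, and \eqref{Eq.slice} follows by continuity.

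Multiplying $f$ by a unit $v$ multiplies $\mathfrak d$ by $v^a|_Z$. Replacing $\psi$ by $G\psi$, for an invertible matrix $G$, multiplies $\mathfrak d$ by $(\det G)^{-b}|_Z$. These are the transition functions of the stated line bundle.
\end{proof}

\subsection{The proof of Theorem \ref{Thm.main}}
{\bf 1.} At a smooth point of $Z$ the jet of $f\circ\sigma$ lies in $\bar S$. So the description of the support follows from \eqref{Eq.slice} and Theorem \ref{Thm.universal}. The function $\mathfrak d$ is regular on the smooth locus of $Z$, hence also on the normal locus.

{\bf 2.} At a general point $o_1\in Z_1$ the map $\psi\circ\phi$ is a submersion. Hence $Z$ is smooth at $\phi(o_1)$, and $\phi$ sends slices at $o_1$ to slices at $\phi(o_1)$. These have type $\tau$, so $\mathfrak d$ is a unit at $\phi(o_1)$ and $\phi^*\Db$ is defined. By \eqref{Eq.slice}, the equation of $\Db_{X_1/Z_1}$ is $\mathfrak d\circ\phi$.

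{\bf 3.} The first claim is part 2 for the inclusion $M_t\subset M$. In \eqref{Eq.def} choose $\iota$ general among the maps parallel to the fibres. Then the numerator and the denominator are non-zero-divisors on $Z_t$, so their divisors are flat over $T$. Where $\mathfrak d$ is regular, the same argument applies to $\mathfrak d$ itself.

Part 4 is the last proposition, and part 5 is clear from \eqref{Eq.def}. For an ordinary type, \eqref{Eq.slice} is the classical discriminant of the leading form of $f$ with respect to $\psi$. This is the definition in \cite[\S4.1]{KN}, which gives part 6. \qed

\begin{Corollary}
Let $Z$ be a smooth compact curve. Then
\[
a\deg\cO_M(X)|_Z\ \ge\ b\deg\cN_{Z/M},
\]
with equality iff all slices at all points of $Z$ have type $\tau$.
\end{Corollary}

\section{The obstructions}
We prove the three parts of Theorem \ref{Thm.sharp}.

\subsection{Corank three}
Let $V$ be the space of polynomials $F=y^2F_1+yF_3+F_5$, where $F_d$ is a form of degree $d$ in $x=(x_1,x_2)$. They are weighted homogeneous of degree $5$ for the weights $(1,1,2)$. Put
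\[
h=F_3^2-4F_1F_5=(\di_yF)^2-4F_1F ,
\]
and let $\Disc(h)$ be the discriminant of this binary sextic.

{\bf Step 1.} If $\Disc(h)\ne0$, then $F$ has an isolated singularity. Indeed, a singular point with $x\ne0$ gives a multiple root of $h$. A singular point with $x=0$, $y\ne0$ forces $F_1=0$, and then $h=F_3^2$. Note that $F^0=y^2x_1+x_1^5+x_2^5$ has $\Disc(h)\neq0$.

The hypersurface $\{\Disc(h)=0\}\subset V$ is irreducible. To see this, consider the pairs formed by $F$ and a multiple root $x\in\mathbb P^1$ of $h$. The pairs with $F_1(x)\ne0$ form an irreducible variety, being given by two independent affine linear conditions on $F_5$. If $F_1(x)=0$, then either $F_1=0$ or $F_3(x)=F_5(x)=0$. Such $F$ form a set of codimension two.

{\bf Step 2.} Suppose a discriminant rule exists. Write $w=(x_1,x_2,y,u)$, and put $L=\sum u_i^2+\sum t_iw_i^6$, with $t\in T=\C^k$. Consider the hypersurfaces
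\begin{align*}
X_1&=\{F(x,y)+L=0\}\subset V\times T\times\C^k,\\
X_2&=\{F^0(G\cdot(x,y))+L=0\}\subset \mathrm{Mat}_{3\times3}\times T\times\C^k .
\end{align*}
Differentiating in $t$ shows that both have singular locus $\{w=0\}$. At the points with $\Disc(h)\ne0$, respectively $\det G\ne0$, every slice is semi-weighted-homogeneous in suitable coordinates, with the weights of $F^0+\sum u_i^2$. So it has the given topological type. At $F=0$, $t=0$ there is a slice of $X_1$ with a non-isolated singularity. Therefore
\[
\Db_{X_1}=c_1\operatorname{div}(\Disc h)\ \text{ with }c_1>0,\qquad\Db_{X_2}=c_2\operatorname{div}(\det G).
\]

{\bf Step 3.} Restrict $X_2$ to the matrices $G=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$. The resulting hypersurface is a pullback of both $X_1$ and $X_2$. The matrix $G$ replaces $h$ by $\lambda_3^2h(\lambda_1x_1,\lambda_2x_2)$. The discriminant of a sextic has degree $10$ and weight $30$, so it is multiplied by $(\lambda_1\lambda_2)^{30}\lambda_3^{20}$. Comparing the multiplicities along $\lambda_1=0$ and $\lambda_3=0$, we get $30c_1=c_2=20c_1$. This contradicts $c_1>0$. \qed

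\subsection{A non-normal singular locus}
For $f=vy^2+u^4v^2$ the reduced singular locus is defined by $\psi=(x,y)$, where $x=uv$. We use the slices $v=\mathrm{const}$ along the $v$-axis and $u=\mathrm{const}$ along the $u$-axis. In the coordinates $(x,y)$ on these slices, $f$ equals respectively
\[
vy^2+v^{-2}x^4\qquad\text{and}\qquad u^2\Big(x+\frac{y^2}{2u^3}\Big)^2-\frac{y^4}{4u^4}.
\]
Both have type $A_3$. By \eqref{Eq.weight}, $4$ divides $b$ and $\frD(\lambda y^2+\lambda'x^4)=c\,(\lambda^2\lambda')^{b/4}$, with $c\ne0$. So $\mathfrak d$ is the constant $c$ on one branch of $Z$, and the constant $c\,(-1/4)^{b/4}$ on the other. These constants differ, hence $\mathfrak d$ is not regular at the node. \qed

\subsection{Complete intersections that are not strict}
Let $q=w_2^2+\dots+w_k^2$. In $\mathrm{Mat}_{2\times2}\times\C^{2k}\times\C^k$ define $X$ by
\[
G_{j1}w_1+G_{j2}\,q+\sum_it_{ji}w_i^3=0,\qquad j=1,2 .
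\]
Its singular locus is $\{w=0\}$. For $\det G\ne0$ the transversal type is ordinary, with multiplicity sequence $(1,2)$. So a discriminant rule must give a multiple of $\operatorname{div}(\det G)$.

Restrict to $G=\mathrm{diag}(\lambda_1,\lambda_2)$. The leading forms $\lambda_1w_1$, $\lambda_2q$ are a regular sequence, so the restriction is a strictly complete intersection over its singular locus. The classical discriminant of a linear and a quadratic form is their bordered determinant. Hence the divisor of \cite{KN} is $\operatorname{div}(\lambda_1^2\lambda_2^{k-1})$. For $k\ge4$ this is not a multiple of $\operatorname{div}(\lambda_1\lambda_2)$. \qed

\begin{thebibliography}{MTW}
\bibitem[AS]{AS} A. Adolphson, S. Sperber, \emph{Hasse invariants and mod $p$ solutions of $A$-hypergeometric systems}, arXiv:1209.2448.
\bibitem[BS]{BS} J. Brian\c con, J.-P. Speder, \emph{Les conditions de Whitney impliquent $\mu^*$ constant}, Ann. Inst. Fourier 26 (1976), 153--163.
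\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen, E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.
\bibitem[dJ1]{dJ1} Th. de Jong, \emph{Some classes of line singularities}, Math. Z. 198 (1988), 493--517.
\bibitem[dJ2]{dJ2} Th. de Jong, \emph{The virtual number of $D_\infty$ points I}, Topology 29 (1990), 175--184.
\bibitem[Ka]{Ka} Y. Kawamata, \emph{Subadjunction of log canonical divisors for a subvariety of codimension 2}, Contemp. Math. 207 (1997), 79--88.
\bibitem[KKN]{KKN} M. Kazarian, D. Kerner, A. N\'emethi, \emph{Discriminant of the ordinary transversal singularity type. The global equivalence class}, arXiv:1308.6045.
\bibitem[KN]{KN} D. Kerner, A. N\'emethi, \emph{Discriminant of the ordinary transversal singularity type. The local aspects}, arXiv:1705.11013.
\bibitem[LR]{LR} L\^e D. T., C. P. Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976), 67--78.
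\bibitem[MTW]{MTW} M. Musta\c t\u a, S. Takagi, K.-i. Watanabe, \emph{F-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., 2005, 341--364.
\bibitem[PR]{PR} A. Parusi\'nski, G. Rond, \emph{The Abhyankar--Jung theorem}, J. Algebra 365 (2012), 29--41.
\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math. Soc. 12 (1961), 984--988.
\bibitem[Sv]{Sv} Y. Svoray, \emph{Invariants of non-isolated singularities of hypersurfaces}, arXiv:2307.04645.
\bibitem[Va]{Va} A. N. Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. 10 (1976), 175--196.
\bibitem[Wa]{Wa} J. Wahl, \emph{Equisingular deformations of plane algebroid curves}, Trans. Amer. Math. Soc. 193 (1974), 143--170.
\bibitem[Za]{Za} O. Zariski, \emph{Studies in equisingularity I. Equivalent singularities of plane algebroid curves}, Amer. J. Math. 87 (1965), 507--536.
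\end{thebibliography}
\end{document}
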